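\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{thmM}{Theorem}
\newtheorem{corM}[thmM]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The simplex Hilbert transform for almost every slope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20; Secondary 42B25, 28A78}
\keywords{simplex Hilbert transform, multilinear smoothing, twisted paraproduct}

\begin{abstract}
For any $n$ given functions, we show that the maximal simplex Hilbert transform obeys the conjectured $L^p$ estimate for almost every choice of slopes, throughout the open Banach range. The slopes may be drawn from any measure that does not concentrate near hyperplanes. In particular, along a nondegenerate analytic curve the exceptional slopes have Hausdorff dimension zero. The exceptional set depends on the functions. The main step is a multilinear smoothing inequality that holds precisely for this class of measures.
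\end{abstract}

\maketitle

\section{Introduction}

For $\alpha\in\R^n$ and a tuple $\F=(F_1,\dots,F_n)$ of functions on $\R^n$, the \emph{simplex Hilbert transform with slopes $\alpha$} is
\begin{equation}\label{eq:H}
H_\alpha\F(x)=p.v.\int_\R\prod_{j=1}^nF_j(x+t\alpha_je_j)\,\frac{dt}{t}.
\end{equation}
Let $H^*_\alpha\F$ be the supremum over $0<a<b$ of the modulus of this integral restricted to $a<|t|<b$. Given $K\ge1$ and $0<\gamma\le1$, call a Borel probability measure $\sigma$ on $[-2,2]^n$ \emph{$(K,\gamma)$-diffuse} if
\begin{equation}\label{eq:diffuse}
\sigma\{\alpha:|\alpha\cdot\theta|\le\varepsilon\}\le K\varepsilon^\gamma\qquad\text{for all unit vectors $\theta$ and all $\varepsilon>0$.}
\end{equation}
Our main result is the following.

\begin{thmM}\label{thm:main}
Let $n\ge2$ and let $p,p_1,\dots,p_n\in(1,\infty)$ satisfy $p^{-1}=\sum_jp_j^{-1}$. There are $C,c>0$, depending only on the exponents and $\gamma$, such that every $(K,\gamma)$-diffuse $\sigma$ satisfies
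\begin{equation}\label{eq:main}
\int\|H^*_\alpha\F\|_p\,d\sigma(\alpha)\le C\log^{2n}(2K)\prod_{j=1}^n\|F_j\|_{p_j}
\end{equation}
and, for all $\lambda>0$,
\begin{equation}\label{eq:tail}
\sigma\Big\{\alpha:\|H^*_\alpha\F\|_p>\lambda\prod_{j=1}^n\|F_j\|_{p_j}\Big\}\le CK\exp(-c\lambda^{1/(2n)}).
\end{equation}
\end{thmM}

\begin{corM}\label{cor:exc}
For $F_j\in L^{p_j}(\R^n)$ there is a Borel set $\mathcal E\subset\R^n$, null for every diffuse measure, with these properties. If $\alpha\notin\mathcal E$, then $H^*_\alpha\F\in L^p$, and the principal value \eqref{eq:H} exists almost everywhere and in $L^p$. The set $\mathcal E$ has Hausdorff dimension at most $n-1$. If $\Gamma:[0,1]\to\R^n$ is real analytic with linearly independent components, then $\Gamma^{-1}(\mathcal E)$ has Hausdorff dimension zero.
\end{corM}

It is conjectured that each $H_\alpha$ is bounded; in its maximal form, this is \eqref{eq:main} for a point mass. We do not prove the conjecture. Rescaling the coordinates shows that all $H_\alpha$ with nonzero slopes have the same norm, so finding even one such $\alpha$ that is good for all $\F$ would settle it. Theorem \ref{thm:main} can be read as saying that, for any tuple, the conjectured inequality holds for almost all of its diagonal dilates.

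For $n=2$, Kova\v{c}, Thiele and Zorin-Kranich \cite{KTZ} treated a dyadic model in which one function has a special form, and a recent preprint of OpenAI \cite{OA1} announces the maximal estimate $L^3\times L^3\to L^{3/2}$. For $n\ge3$ no $L^p$ bound appears in the literature. There are instead cancellation estimates for truncations, due to Zorin-Kranich \cite{Zor} and Durcik, Kova\v{c} and Thiele \cite{DKT}. Bounds for \eqref{eq:H} pass to the $n$-linear Hilbert transform on the line, for which we refer to Lacey and Thiele \cite{LT} ($n=2$), the preprint \cite{OA2} ($n=3$), and Tao \cite{Tao}.

Our starting point is the work of Durcik and Roos \cite{DR}, who averaged $H_\alpha$ over $\alpha\in[0,1]^{n-1}\times\{1\}$. They bounded the average for $n=2,3$ in a restricted range of exponents and reduced higher dimensions to an open problem on twisted paraproducts. Lin and Slav\'ikov\'a \cite{LS} bounded averages against $L^q$ densities for $n=2$ and $p<2$. In both papers the average lies inside the norm. Different slopes may then cancel, and the estimates say nothing about any individual $H_\alpha\F$. In \eqref{eq:main} the average lies outside the norm, and it may be taken over a single curve or over a Cantor set of arbitrarily small dimension.

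The proof follows the scheme used for curved simplex Hilbert transforms by Christ, Durcik and Roos \cite{CDR} and by Durcik, Fraccaroli and Roos \cite{DFR}. High frequencies are handled by a smoothing inequality and low frequencies by a paraproduct. Here the operators $H_\alpha$ are flat and do no smoothing individually. The gain comes from the fact that fixed functions cannot be adapted to many slopes at once.

Call a Borel function $w(t,\alpha)$ \emph{admissible} if it is smooth in $t$, vanishes for $t$ outside a fixed bounded interval, and has each $t$-derivative (including the zeroth) uniformly bounded. For $2\le m\le n$ and functions on $\R^m$, put
\begin{equation}\label{eq:A}
A_\alpha(f_1,\dots,f_m)(x)=\int_\R\prod_{j=1}^mf_j(x+t\alpha_je_j)\,w(t,\alpha)\,dt.
\end{equation}

\begin{thmM}\label{thm:smooth}
Let $\sigma$ be $(K,\gamma)$-diffuse and supported in $[1,2]^n$, and let $w$ be admissible. If $R\ge1$ and, for some $i$, $\widehat{f_i}$ is supported in $\{|\xi_i|\ge R\}$, then
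\[
\int\|A_\alpha(f_1,\dots,f_m)\|_1\,d\sigma(\alpha)\le CK^CR^{-c}\prod_{j=1}^m\|f_j\|_m .
\]
Here $C,c>0$ depend only on $n$, $\gamma$ and the bounds on $w$.
\end{thmM}

For $m=n$, condition \eqref{eq:diffuse} is also necessary for such an estimate; see \S\ref{sec:comments}. The proof uses two tools from additive combinatorics. One is concatenation of box norms, in the quantitative form of Kuca \cite{Kuc} and Kravitz, Kuca and Leng \cite{KKL}. The other is the degree lowering method of Peluse \cite{Pel} and Peluse and Prendiville \cite{PP}, developed for multidimensional patterns by Frantzikinakis and Kuca \cite{FK} and by Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW}. We prove the versions that we need.

For the low frequencies we need a maximal estimate for twisted paraproducts. For a Schwartz function $\Phi$ on $\R^n$, let
\[
\Pi^\Phi_k\F(x)=\int_{\R^n}\prod_{j=1}^nF_j(x+2^{-k}u_je_j)\,\Phi(u)\,du .
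\]

\begin{thmM}\label{thm:twisted}
If $\int\Phi=0$ and the exponents are as in Theorem \ref{thm:main}, then
\[
\Big\|\sup_{k_0\le k_1}\Big|\sum_{k=k_0}^{k_1}\Pi_k^\Phi\F\Big|\Big\|_p\le C\prod_{j=1}^n\|F_j\|_{p_j},
\]
where $C$ is controlled by the exponents and finitely many Schwartz seminorms of $\Phi$.
\end{thmM}

Without the supremum and in smaller ranges, this is due to Kova\v{c} \cite{Kov} for $n=2$ and appears in \cite{DR,DFR} for $n=3$. Our proof combines Kova\v{c}'s telescoping argument and Bernicot's fiberwise decomposition \cite{Ber} with the stopping times familiar from L\'epingle's inequality.

\smallskip
\noindent\emph{Organization of the paper.} Theorem \ref{thm:main} is deduced from Theorems \ref{thm:smooth} and \ref{thm:twisted} in \S\ref{sec:main}. Those two theorems are proved in \S\ref{sec:smooth} and \S\ref{sec:twisted}. Corollary \ref{cor:exc} and further consequences are in \S\ref{sec:comments}.

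We write $e(s)=e^{2\pi is}$. Convolution and the Hardy--Littlewood maximal operator in the $j$th variable are denoted by $*_j$ and $\mathcal M_j$. The constants $C,c>0$ may change between occurrences.

\section{Main argument}\label{sec:main}

We first show that it suffices to prove \eqref{eq:main} for measures on $[1,2]^n$. Assume this case and normalize $\|F_j\|_{p_j}=1$. Let $\sigma'$ be any finite measure on $[1,2]^n$ of mass at most one that satisfies \eqref{eq:diffuse}, and let $\mu=\sigma'\{\|H^*_\alpha\F\|_p>\lambda\}>0$. The normalized restriction of $\sigma'$ to this set is $(K/\mu,\gamma)$-diffuse. Hence $\lambda\le C\log^{2n}(2K/\mu)$, that is,
\begin{equation}\label{eq:tail2}
\mu\le2K\exp(-c\lambda^{1/(2n)}).
\end{equation}

Now split a general $\sigma$ according to the signs of the $\alpha_j$ and the conditions $2^{-a_j}<|\alpha_j|\le2^{1-a_j}$, where the $a_j\ge0$ are integers. Such a piece has mass at most $2K2^{-\gamma\max_ja_j}$. A matrix $U=\mathrm{diag}(\pm2^{a_j})$ maps it into $[1,2]^n$, and the image satisfies \eqref{eq:diffuse} because $|U\theta|\ge|\theta|$. Since
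\[
H_\alpha^*\F=\big(H^*_{U\alpha}(\F\circ U^{-1})\big)\circ U,
\]
the bound \eqref{eq:tail2} holds for each piece. Take its geometric mean with the mass bound and sum over the pieces. This gives \eqref{eq:tail}, and integration in $\lambda$ gives \eqref{eq:main}.

From now on $\sigma$ is supported in $[1,2]^n$. Choose an odd smooth function $\psi$, supported in $\{1/2\le|t|\le2\}$, with $\sum_k2^k\psi(2^kt)=1/t$. Set
\[
T_{k,\alpha}\F(x)=\int\prod_{j=1}^nF_j(x+2^{-k}t\alpha_je_j)\,\psi(t)\,dt .
\]
By H\"older's inequality in $t$,
\[
H^*_\alpha\F\le\sup_{k_0\le k_1}\Big|\sum_{k=k_0}^{k_1}T_{k,\alpha}\F\Big|+C\prod_{j=1}^n\big(\mathcal M_j|F_j|^{p_j/p}\big)^{p/p_j}.
\]
The last term satisfies the required estimate because $p>1$. By monotone convergence we may restrict $k$ to a finite interval.

Let $\phi$ be an even Schwartz function with $\widehat\phi=1$ on $[-1,1]$ and $\widehat\phi=0$ outside $[-2,2]$. Let $P^j_k$ be the multiplier $\widehat\phi(2^{-k}\xi_j)$ and let $Q^j_k=P^j_k-P^j_{k-1}$. Then $T_{k,\alpha}=\sum_JT^J_{k,\alpha}$, where $J$ runs over the subsets of $\{1,\dots,n\}$. In $T^J_{k,\alpha}$ the function $F_j$ is replaced by $(1-P_k^j)F_j$ if $j\in J$ and by $P^j_kF_j$ otherwise.

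\subsection{At most one high frequency}
Let $|J|\le1$. Then $T^J_{k,\alpha}=\Pi^\Phi_k$, where
\[
\widehat\Phi(\xi)=\widehat\psi(\alpha\cdot\xi)\prod_{j\in J}(1-\widehat\phi(\xi_j))\prod_{j\notin J}\widehat\phi(\xi_j).
\]
At most one frequency variable is unbounded on the support, and its coefficient in $\alpha\cdot\xi$ is at least $1$. So $\Phi$ is Schwartz, uniformly in $\alpha\in[1,2]^n$. Also $\widehat\Phi(0)=0$. Theorem \ref{thm:twisted} therefore bounds these terms for every $\alpha$.

\subsection{Several high frequencies}
By symmetry let $J=\{1,\dots,m\}$ with $m\ge2$. For $j>m$ we use $P_k^j=P^j_kP^j_{k+1}$ in the form
\[
P^j_kF_j(x+2^{-k}ue_j)=\int P^j_{k+1}F_j(x+2^{-k}v_je_j)\,\phi(v_j-u)\,dv_j .
\]
The first factor of the integrand is $O((1+|v_j|)\mathcal M_jF_j(x))$. The weights
\[
w^v(t,\alpha)=(1+|v|)^{2n}\psi(t)\prod_{j>m}\phi(v_j-t\alpha_j)
\]
are admissible uniformly in $v\in\R^{n-m}$. Let $A^v_{k,\alpha}$ be the operator \eqref{eq:A} with weight $w^v$ and translations $2^{-k}t\alpha_je_j$, acting in the first $m$ variables. Expanding $1-P^j_k=\sum_{\ell_j\ge1}Q^j_{k+\ell_j}$, we obtain
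\begin{equation}\label{eq:pointwise}
\sum_k|T^J_{k,\alpha}\F|\lesssim\prod_{j>m}\mathcal M_jF_j\int\sum_{\ell_1,\dots,\ell_m\ge1}V^v_{\ell,\alpha}\,\frac{dv}{(1+|v|)^n},
\end{equation}
where $V^v_{\ell,\alpha}=\sum_k|A^v_{k,\alpha}(Q^1_{k+\ell_1}F_1,\dots,Q^m_{k+\ell_m}F_m)|$. The $v$-integral is absent if $m=n$. Put $q^{-1}=\sum_{j\le m}p_j^{-1}$ and $|\ell|=\max_j\ell_j$. We claim that
\begin{equation}\label{eq:shell}
\int\|V^v_{\ell,\alpha}\|_q\,d\sigma(\alpha)\lesssim|\ell|^m\min(1,K^C2^{-c|\ell|})\prod_{j\le m}\|F_j\|_{p_j}.
\end{equation}
The coefficients on the right sum to $O(\log^{2m}(2K))$. So \eqref{eq:pointwise}, \eqref{eq:shell} and H\"older's inequality complete the proof.

To prove \eqref{eq:shell}, recall the shifted square function estimate \cite[Theorem 5.1]{Mus}, \cite[\S2.1]{DR}:
\[
\Big\|\Big(\sum_k|Q^j_kF(\cdot+2^{-k}ue_j)|^2\Big)^{1/2}\Big\|_r\lesssim_r\log(2+|u|)\|F\|_r,\qquad1<r<\infty .
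\]
Apply it for fixed $t$ and $\alpha$, with $u=2^{\ell_j}t\alpha_j$. Since $m\ge2$, a sum over $k$ of products of $m$ factors is at most the product of their $\ell^2$ norms. This gives \eqref{eq:shell} with $1$ in place of the minimum, for all $p_j\in(1,\infty)$ with $q>1$.

Next apply Theorem \ref{thm:smooth}, rescaled, for fixed $k$ and $x_{m+1},\dots,x_n$. Then use H\"older's inequality in these parameters, together with $\sum_k\|Q_k^jF\|_m^m\lesssim\|F\|_m^m$. The result is
\[
\int\|V^v_{\ell,\alpha}\|_1\,d\sigma(\alpha)\lesssim K^C2^{-c|\ell|}\prod_{j\le m}\|F_j\|_m .
\]
The given point $(p_j^{-1})_{j\le m}$ is a proper convex combination of $(m^{-1},\dots,m^{-1})$ and a point covered by the first estimate. Multilinear complex interpolation, with values in $L^1(d\sigma;L^q(\ell^1))$, now yields \eqref{eq:shell}.

\section{The smoothing inequality}\label{sec:smooth}

In this section functions are defined on $\R^m$. Quantities and sets are called \emph{bounded} when the bound depends only on $n$, $\gamma$ and the bounds on $w$. For bounded $X,Y\ge0$, write
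\[
X\preceq Y\qquad\text{if}\qquad X\le CK^CY^c .
\]
This relation is transitive and is unaffected by taking fixed positive powers. By Jensen's inequality it can be integrated over sets of bounded measure. We use \eqref{eq:diffuse} in two forms, valid for $|\xi|\ge1$ and $i\ne j$:
\begin{equation}\label{eq:two}
\int\frac{d\sigma(\alpha)}{1+|\alpha\cdot\xi|}\preceq|\xi|^{-1},\qquad(\sigma\times\sigma)\{|\alpha_i\beta_j-\alpha_j\beta_i|\le\varepsilon\}\le K\varepsilon^\gamma .
\end{equation}

Fix an even smooth function $\varphi$ of integral one, supported in $[-1,1]$, and let $\varphi_r=r^{-1}\varphi(\cdot/r)$. Most of the work goes into the following local estimate.

\begin{prop}\label{prop:local}
If $|f_j|\le1$, $0<r\le1$ and $I$ is a unit cube, then
\[
\int\|A_\alpha(f_1,\dots,f_{m-1},f_m-f_m*_m\varphi_r)\|_{L^1(I)}\,d\sigma(\alpha)\preceq r .
\]
\end{prop}

\subsection{Box norms}
Let $\Delta_vf(x)=f(x+v)\overline{f(x)}$. For a bounded function $f$ of bounded support and nonzero vectors $v_1,\dots,v_d$, define
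\[
\|f\|_{v_1,\dots,v_d}^{2^d}=\int_{\R^d}\int\Delta_{h_1v_1}\cdots\Delta_{h_dv_d}f(x)\,dx\,dh .
\]
This is nonnegative and symmetric in the directions. When all $d$ directions equal $e_i$, we write $\|f\|_{U^d_i}$. We use the Gowers--Cauchy--Schwarz inequality: if the $2^d$ copies of $f$ are replaced by different functions, the integral is at most the product of their norms. For $d\ge2$, multiplying $f$ by a character does not change its norm.

\begin{lemma}\label{lem:cs}
Let $\pi(x,s)=x+\pi's$ be a linear map $\R^m\times\R^N\to\R^m$ of bounded norm. Let $d\ge2$ and $\lambda\ge1$. Let $u_1,\dots,u_d\in\R^{m+N}$ have length at most $\lambda$, and suppose $v_l=\pi u_l$ has length comparable to one. Let $g_l$ be bounded and invariant under translations by $\R u_l$. Let $\chi$ be smooth, with bounded support and bounded derivatives. Then
\[
\Big|\int(f\circ\pi)\,\chi\,g_1\cdots g_d\Big|\lesssim\lambda^C\|f\|_{v_1,\dots,v_d}.
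\]
\end{lemma}

\begin{proof}
Let $\tilde f=(f\circ\pi)\chi$. Integrate first along $\R u_d$ and apply Cauchy--Schwarz. The square of the left side is then at most a constant times
\[
\lambda\int\Big|\int\Delta_{hu_d}\tilde f\prod_{l<d}\Delta_{hu_d}g_l\Big|\,dh,
\]
and $h$ ranges over a bounded set. Each $\Delta_{hu_d}g_l$ is still invariant under $\R u_l$. Iterating and using H\"older's inequality, we bound the left side by a constant times $\lambda^C\|\tilde f\|_{u_1,\dots,u_d}$. Now
\[
\|\tilde f\|_{u_1,\dots,u_d}^{2^d}=\iint\Delta_{h_1v_1}\cdots\Delta_{h_dv_d}f(y)\,W(y,h)\,dy\,dh,
\]
where $W(y,h)=\int\Delta_{h_1u_1}\cdots\Delta_{h_du_d}\chi(y-\pi's,s)\,ds$. This function has bounded support, and its derivatives of order $k$ are $O(\lambda^k)$. Hence $\|\widehat W\|_1\lesssim\lambda^C$. Every character in $(y,h)$ is a product of characters evaluated at the points $y$ and $y+h_lv_l$. Fourier inversion, the Gowers--Cauchy--Schwarz inequality and invariance under characters finish the proof.
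\end{proof}

When the rest of the integrand already has bounded support, we apply the lemma with a cutoff $\chi$ equal to one on that support.

Fix $i\le m$ and let $v_j(\alpha)=\alpha_ie_i-\alpha_je_j$ for $j\ne i$.

\begin{lemma}\label{lem:concat}
For distinct $j_1,\dots,j_r\ne i$ and $s=2^{r+1}-1$,
\[
\int\|f\|_{e_i,v_{j_1}(\alpha),\dots,v_{j_r}(\alpha)}\,d\sigma(\alpha)\preceq\|f\|_{U^s_i}.
\]
\end{lemma}

\begin{proof}
We induct on $r$, the case $r=0$ being trivial. Let $r\ge1$ and $j=j_r$. Write
\[
b_0(\alpha)=v_j(\alpha),\qquad\mathbf b(\alpha)=(b_1(\alpha),\dots,b_r(\alpha))=(e_i,v_{j_1}(\alpha),\dots,v_{j_{r-1}}(\alpha)).
\]
Then $\|f\|_{b_0(\alpha),\mathbf b(\alpha)}^{2^{r+1}}=\langle f,G_\alpha\rangle$. Here $G_\alpha(x)$ is the integral over $h=(h_0,\dots,h_r)$ of the product of the factors
\[
f\Big(x+\sum_{l=0}^r\omega_lh_lb_l(\alpha)\Big),\qquad\omega\in\{0,1\}^{r+1}\setminus\{0\},
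\]
some of them conjugated. The integrand has bounded support in $(x,h)$. By Cauchy--Schwarz, the left side of the lemma is $\preceq\iint|\langle G_\alpha,G_\beta\rangle|\,d\sigma(\alpha)\,d\sigma(\beta)$.

Suppose $|\alpha_i\beta_j-\alpha_j\beta_i|\ge\varepsilon$, where $0<\varepsilon\le1$. Then $e_i=ab_0(\alpha)+a'b_0(\beta)$ with $|a|,|a'|\lesssim\varepsilon^{-1}$. Expand $\langle G_\alpha,G_\beta\rangle$ as an integral over $(x,h,h')$. We apply Lemma \ref{lem:cs} with $\pi(x,h,h')=x+h_0b_0(\alpha)$ and the following $2r+1$ directions.
\begin{itemize}
\item For $1\le l\le r$, move $x$ by $b_l(\alpha)$ and $h_l$ by $-1$. This fixes the factors of $G_\alpha$ with $\omega_l=1$.
\item For $1\le l\le r$, move $x$ by $b_l(\beta)$ and $h'_l$ by $-1$. This fixes the factors of $G_\beta$ with $\omega_l=1$.
\item Move $x$ by $a'b_0(\beta)$, $h_0$ by $a$, and $h_0'$ by $-a'$. This fixes $f(x+h_0'b_0(\beta))$.
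\end{itemize}
Every factor other than the one evaluated at $\pi(x,h,h')$ is fixed by one of these. Their images under $\pi$ are $\mathbf b(\alpha)$, $\mathbf b(\beta)$ and $e_i$. Thus
\[
|\langle G_\alpha,G_\beta\rangle|\lesssim\varepsilon^{-C}\|f\|_{e_i,\mathbf b(\alpha),\mathbf b(\beta)}.
\]
Use \eqref{eq:two} for the remaining pairs and optimize in $\varepsilon$. The left side of the lemma is then
\[
\preceq\iint\|f\|_{e_i,\mathbf b(\alpha),\mathbf b(\beta)}\,d\sigma(\alpha)\,d\sigma(\beta).
\]
For fixed $\beta$, apply the inductive hypothesis to the multiplicative differences of $f$ along $e_i,\mathbf b(\beta)$, and integrate over the bounded set of increments. This replaces $\mathbf b(\alpha)$ by $s'=2^r-1$ copies of $e_i$. Apply it again to the differences along the resulting $s'+1$ copies of $e_i$. This replaces $\mathbf b(\beta)$ by $s'$ further copies, and $2s'+1=s$.
\end{proof}

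\subsection{Degree lowering}
For $0\le i\le m$, consider the forms
\[
\Lambda_i=\iiint f_0(\alpha,x)\prod_{j=1}^if_j(x+t\alpha_je_j)\;e\Big(t\sum_{j=i+1}^m\alpha_j\xi_j(x)\Big)\,w(t,\alpha)\,dt\,d\sigma(\alpha)\,dx .
\]
All $f_j$ are bounded, $f_0$ vanishes for $x$ outside a bounded set, and $w$ is admissible. Each $\xi_j$ is a real measurable function that does not depend on $x_j$. It is important that $f_0$ may depend on $\alpha$. With $s=2^m-1$ we have
\begin{equation}\label{eq:control}
|\Lambda_i|\preceq\|f_i\|_{U^s_i}\qquad\text{if $i\ge1$ and $f_i$ has bounded support.}
\end{equation}
Indeed, $\Lambda_i$ is an instance of $\Lambda_m$: take $f_j=e(\xi_jx_j)$ for $j>i$ and absorb their conjugates in $f_0$. For fixed $\alpha$, apply Lemma \ref{lem:cs} with $\pi(x,t)=x+t\alpha_ie_i$ and the directions $(0,1/\alpha_i)$ and $(-\alpha_je_j,1)$, $j\ne i$. Then apply Lemma \ref{lem:concat}.

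We prove the following statement by induction on $i$, for $0\le i<m$.

\smallskip
\noindent$(P_i)$\quad\emph{If $\max_{j>i}|\xi_j(x)|\ge R\ge1$ whenever $f_0(\alpha,x)\ne0$, then $|\Lambda_i|\preceq R^{-1}$.}
\smallskip

Statement $(P_0)$ follows from an integration by parts in $t$ and \eqref{eq:two}. Let $1\le i\le m$ and assume $(P_{i-1})$. Write $x=(y,z)$ with $z=x_i$. Hats will denote Fourier transforms in $z$. Define $g_{t,\alpha}$ by
\[
g_{t,\alpha}(x+t\alpha_ie_i)=f_0(\alpha,x)\prod_{j=1}^{i-1}f_j(x+t\alpha_je_j)\;e\Big(t\sum_{j>i}\alpha_j\xi_j(x)\Big).
\]
Call $D=\iint g_{t,\alpha}\,w(t,\alpha)\,dt\,d\sigma$ a \emph{dual function}. It is bounded, has bounded support, and satisfies $\Lambda_i=\int f_iD$.

For measurable $\zeta(y)$ and $|b(y)|\le1$, the expression $\int b(y)\widehat D(y,\zeta(y))\,dy$ is a form $\Lambda_{i-1}$. In it, $\xi_i=-\zeta$ and $f_0$ is multiplied by $b(y)e(-\zeta(y)z)$. Hence $(P_{i-1})$ shows that every dual function satisfies
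\begin{equation}\label{eq:major}
\int\sup_{|\zeta|\ge R}|\widehat D(y,\zeta)|\,dy\preceq R^{-1}.
\end{equation}
Under the hypothesis of $(P_i)$, the same bound holds with the supremum over all $\zeta$.

\begin{lemma}\label{lem:lower}
Assume $(P_{i-1})$. If $\rho$ is a complex measure on $\R$ of bounded mass and bounded support, then
\[
\|D*_i\rho\|_2\preceq\int\sup_\zeta|\widehat\rho(\zeta)\widehat D(y,\zeta)|\,dy .
\]
\end{lemma}

\begin{proof}
We first show that, for any such $\rho$, the function $\widetilde D=D*_i\rho$ satisfies
\begin{equation}\label{eq:lower}
\|\widetilde D\|_{U_i^s}\preceq\|\widetilde D\|_{U_i^{s-1}}\qquad(s\ge3).
\end{equation}
Let $\delta=\|\widetilde D\|_{U^s_i}>0$, and call a number \emph{large} if it is at least $C^{-1}(\delta/K)^C$. Put $r=s-2$, and for $h\in\R^r$ let $\Delta_h=\Delta_{h_1e_i}\cdots\Delta_{h_re_i}$.

The fourth power of the $U^2$ norm of a function $g$ on $\R$ is $\int|\widehat g|^4\le\|g\|_2^2\|\widehat g\|_\infty^2$. So there are a bounded set $E$ of pairs $(y,h)$ of large measure, a large number $\delta_1$, and a measurable function $\eta(y,h)$ such that
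\[
|\widehat{\Delta_h\widetilde D}(y,\eta(y,h))|\ge\delta_1\qquad\text{on }E.
\]
For a suitable $b$ with $|b|=\one_E$, the integral
\[
\iiint b(y,h)\,\Delta_h\widetilde D(y,z)\,e(-\eta(y,h)z)\,dz\,dh\,dy
\]
is therefore large.

Each factor of $\Delta_h\widetilde D$, other than $\widetilde D(y,z+h_1+\dots+h_r)$, is independent of some $h_l$. Expand that one factor as an integral of $g_{t,\alpha}(y,z-u+\sum_lh_l)$ against $w\,dt\,d\sigma\,d\rho(u)$. Majorize $|w|$ by a smooth compactly supported function $w_0(t)\ge0$. For fixed $y,z,t,\alpha,u$, apply Cauchy--Schwarz once in each $h_l$ to remove all the other factors. This doubles $h$ to $h^0,h^1$. For $\omega\in\{0,1\}^r$, let $h^\omega=(h_l^{\omega_l})_l$, and put
\[
\partial\eta=\sum_\omega(-1)^{r-|\omega|}\eta(y,h^\omega),\qquad E^\square=\{(y,h^0,h^1):(y,h^\omega)\in E\text{ for all }\omega\}.
\]
The resulting box integral is nonnegative. Use H\"older's inequality in $y,z,t,\alpha,u$, and then integrate in $z$, $t$ and $\alpha$. The translation by $u-\sum_lh_l^0$ contributes only a unimodular factor. We find that
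\[
\int_{E^\square}\big|\widehat{D_{h^1-h^0}}(y,\partial\eta)\big|\,dy\,dh^0\,dh^1\quad\text{is large, where}\quad D_h=\iint\Delta_hg_{t,\alpha}\,w_0(t)\,dt\,d\sigma .
\]

Each $D_h$ is again a dual function. In it, $f_j$ is replaced by $\Delta_hf_j$ and $\xi_j$ by an iterated additive difference, which is still independent of $x_j$. By \eqref{eq:major} there is an $R$, with $R^{-1}$ large, such that the region $|\partial\eta|\ge R$ contributes at most half of the last integral. Hence $|\partial\eta|\le R$ on a subset of $E^\square$ of large measure.

Let $c_0$ be a small constant. By pigeonholing we can fix $h^0$ and $\zeta_0\in\R$ such that $|\partial\eta-\zeta_0|\le c_0\delta_1$ on a set of pairs $(y,h^1)\in E$ of large measure. On this set $|\eta-\eta^*|\le c_0\delta_1$, where
\[
\eta^*(y,h^1)=\zeta_0-\sum_{\omega\ne(1,\dots,1)}(-1)^{r-|\omega|}\eta(y,h^\omega).
\]
Each summand here is independent of some $h^1_l$. Since $z$ is bounded, the choice of a small $c_0$ ensures that
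\[
\iint|\widehat{\Delta_h\widetilde D}(y,\eta^*(y,h))|^2\,dh\,dy=\iiint\Delta_{ke_i}\Delta_h\widetilde D(x)\,e(-k\eta^*(y,h))\,dx\,dh\,dk
\]
is large. Apart from $\widetilde D(x+(k+\sum_lh_l)e_i)$, every factor on the right is independent of one of $h_1,\dots,h_r,k$. Lemma \ref{lem:cs} bounds the integral by $C\|\widetilde D\|_{U^{s-1}_i}$. This proves \eqref{eq:lower}.

Now let $\rho^*$ be the conjugate reflection of $\rho$ and take $\widetilde D=D*_i\rho*_i\rho^*$. Then $\|D*_i\rho\|_2^2$ is the form $\Lambda_i$ with $f_i$ equal to the conjugate of $\widetilde D$. By \eqref{eq:control} and \eqref{eq:lower},
\[
\|D*_i\rho\|_2\preceq\|\widetilde D\|_{U^2_i}\preceq\int\sup_\zeta|\widehat\rho(\zeta)\widehat D(y,\zeta)|\,dy.\qedhere
\]
\end{proof}

For $i<m$, take $\rho$ to be the point mass at $0$. Since $|\Lambda_i|\lesssim\|D\|_2$, Lemma \ref{lem:lower} and the sentence after \eqref{eq:major} give $(P_i)$. This closes the induction.

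For $i=m$, take $\rho$ to be the point mass at $0$ minus $\varphi_r$. We may assume that $I$ contains the origin. With a suitable $f_0(\alpha,x)$, the left side of Proposition \ref{prop:local} equals $\int f_m\,(D*_m\rho)$, so it is $O(\|D*_m\rho\|_2)$. In Lemma \ref{lem:lower}, use $|\widehat\rho(\zeta)|\lesssim r^{1/2}$ for $|\zeta|\le r^{-1/2}$, and use \eqref{eq:major} for the other $\zeta$. The proposition follows.

\subsection{From bounded functions to $L^m$}
To pass to $L^m$ we need an estimate with an exponent below $m$. This again requires more than one slope.

\begin{lemma}\label{lem:improve}
For measurable subsets $E_1,\dots,E_m$ of a bounded set,
\[
\iiint\prod_{j=1}^m\one_{E_j}(x+t\alpha_je_j)\,dt\,dx\,d\sigma(\alpha)\lesssim K\prod_{j=1}^m|E_j|^{1/m+c}.
\]
\end{lemma}

\begin{proof}
Let $\ell_\alpha(x)=\sum_{j\le m}x_j/\alpha_j$, and let $s_{j,\alpha}(u)$ be the surface measure of $E_j\cap\{\ell_\alpha=u\}$. Substitute $u=t+\ell_\alpha(x)$. For fixed $u$, the point $x+t\alpha_je_j$ lies on $\{\ell_\alpha=u\}$ and does not depend on $x_j$. By the Loomis--Whitney and H\"older inequalities, the integral in $(t,x)$ is at most a constant times
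\[
\int\prod_js_{j,\alpha}^{1/(m-1)}\,du\le\prod_j\Big(\int s_{j,\alpha}^{m/(m-1)}\,du\Big)^{1/m}.
\]
The $j$th integral on the right is $O(|E_j|)$. By Jensen's inequality and symmetry it suffices to show, with $\delta=|E_1|\lesssim1$, that
\[
\iint s_{1,\alpha}^{m/(m-1)}\,du\,d\sigma\lesssim K\delta^{1+c}.
\]
The region $s_{1,\alpha}\le\delta^{1/4}$ is acceptable. Its complement $U_\alpha$ has measure $O(\delta^{3/4})$ and contributes $O(|Z_\alpha|)$, where $Z_\alpha=E_1\cap\ell_\alpha^{-1}(U_\alpha)$.

If $|\alpha_1\beta_2-\alpha_2\beta_1|\ge\delta^{1/4}$, the change of variables $(x_1,x_2)\mapsto(\ell_\alpha,\ell_\beta)$ gives $|Z_\alpha\cap Z_\beta|\lesssim\delta^{5/4}$. For the other pairs use \eqref{eq:two}. By Cauchy--Schwarz,
\[
\Big(\int|Z_\alpha|\,d\sigma\Big)^2\le\delta\iint|Z_\alpha\cap Z_\beta|\,d\sigma\,d\sigma\lesssim\delta^2(\delta^{1/4}+K\delta^{\gamma/4}).\qedhere
\]
\end{proof}

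\begin{proof}[Proof of Theorem \ref{thm:smooth}]
By symmetry let $i=m$. The operator in Proposition \ref{prop:local} depends only on the restrictions of the $f_j$ to a fixed dilate $I^*$ of $I$. Lemma \ref{lem:improve} and a decomposition into level sets bound it by $CK\prod_j\|f_j\|_{L^q(I^*)}$ for some $q\in(1,m)$. Interpolation with Proposition \ref{prop:local} gives the bound $CK^Cr^c\prod_j\|f_j\|_{L^m(I^*)}$. Summing over a tiling by unit cubes with H\"older's inequality, we get
\[
\int\|A_\alpha(f_1,\dots,f_{m-1},f_m-f_m*_m\varphi_r)\|_1\,d\sigma\lesssim K^Cr^c\prod_j\|f_j\|_m .
\]
The support assumption on $\widehat{f_m}$ implies $\|f_m*_m\varphi_r\|_m\lesssim(rR)^{-1}\|f_m\|_m$. So the remaining term is controlled by H\"older's inequality. Take $r=R^{-1/2}$.
\end{proof}

\section{An estimate for twisted paraproducts}\label{sec:twisted}

Let $\E^j_k$ denote averaging in $x_j$ over dyadic intervals of length $2^{-k}$, and let $\D^j_k=\E^j_{k+1}-\E^j_k$. For a positive integer $N$, define
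\[
\Pi^*\F=\max_{k_1\le N}\Big|\sum_{0\le k<k_1}\D^1_kF_1\prod_{j\ge2}\E^j_kF_j\Big| .
\]
All estimates below are uniform in $N$. By scaling, they then hold for any finite interval of scales.

\begin{prop}\label{prop:dyadic}
Let the $F_j$ be real with $|F_j|\le1$. Let $\Omega$ have finite positive measure, and suppose $\|F_j\|_2^2\le L|\Omega|$ for all $j$, where $L\ge2$. Then for every $\epsilon>0$,
\[
\int_\Omega\Pi^*\F\lesssim_\epsilon L^\epsilon|\Omega| .
\]
\end{prop}

\subsection{Deduction of Theorem \ref{thm:twisted}}
Multiplying Lebesgue measure by a constant affects none of the arguments. So, given $\Omega$ and real $F_j\in L^{p_j}$, we may assume $|\Omega|=\|F_j\|_{p_j}=1$. Remove from $\Omega$ the points where, for some $j$, the dyadic maximal function of $|F_j|$ in the $j$th variable exceeds a large constant $C_0$. The remaining set $\Omega'$ has measure at least $1/2$.

On each fiber in direction $j$, replace $F_j$ by its average on each maximal dyadic interval where $|F_j|$ has average exceeding $C_0$. This does not change $\Pi^*\F$ on $\Omega'$. The new function is bounded by $2C_0$ and has $L^{p_j}$ norm at most one. It can therefore be written as $2C_0\sum_{r\ge0}2^{-r}F_{j,r}$, with $|F_{j,r}|\le1$ and $\|F_{j,r}\|_2^2\lesssim2^{rp_j}$. Proposition \ref{prop:dyadic} with small $\epsilon$ gives $\int_{\Omega'}\Pi^*\F\lesssim1$.

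This is the weak type estimate for all $p_j\in(1,\infty)$. Linearize the maximum and apply multilinear Marcinkiewicz interpolation \cite{Jan} to obtain
\begin{equation}\label{eq:dyadic}
\|\Pi^*\F\|_p\lesssim\prod_j\|F_j\|_{p_j}.
\end{equation}

The passage to smooth kernels follows \cite[\S6]{Kov}. Expand $\Phi$ in products of Hermite functions; the coefficients decay rapidly. Subtract from each product its integral times a normalized Gaussian. The subtracted terms sum to zero. Telescoping each difference over the $n$ variables reduces us to $\Phi=\varphi^1\otimes\dots\otimes\varphi^n$ with one factor of integral zero, say $\varphi^1$.

Let $S^j_kF(x)=\int F(x+2^{-k}ue_j)\varphi^j(u)\,du$ and $a_j=\int\varphi^j$. The inequality of Jones, Seeger and Wright \cite{JSW} (see also \cite[\S6]{Kov}) states that
\[
\Big\|\Big(\sum_k|S^j_kF-a_j\E^j_kF|^2\Big)^{1/2}\Big\|_q\lesssim\|F\|_q,\qquad1<q<\infty .
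\]
For $j\ge2$ we may thus replace $S^j_kF_j$ by $a_j\E^j_kF_j$. The errors are bounded pointwise by products of two square functions and $n-2$ maximal functions. Next,
\begin{equation}\label{eq:offdiag}
\Big\|\Big(\sum_k|\D^1_{k+l}S^1_kF|^2\Big)^{1/2}\Big\|_q\lesssim2^{-c|l|}\|F\|_q .
\end{equation}
For $q=2$ this follows from the standard bound $\|\D^1_{k+l}S^1_kQ^1_{k+l'}\|_{2\to2}\lesssim\min(2^{-|l|/2},2^{-|l'|})$. Without the decay it holds for all $1<q<\infty$, by the Fefferman--Stein and Littlewood--Paley inequalities. Interpolation gives \eqref{eq:offdiag}.

Write $S^1_k=\sum_l\D^1_{k+l}S^1_k$. In the $l$th term replace $\E^j_k$ by $\E^j_{k+l}$ for $j\ge2$. By \eqref{eq:offdiag} and the martingale square function estimate, the error is $O(|l|2^{-c|l|})$. What remains is a dyadic paraproduct whose first function is $\sum_k\D^1_{k+l}S^1_kF_1$. This function has norm $O(2^{-c|l|}\|F_1\|_{p_1})$. Now apply \eqref{eq:dyadic} and sum in $l$.

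\subsection{Telescoping}
It is convenient to refine one coordinate at a time. Start at time $0$ with unit dyadic intervals in every variable. At step $\tau$, from time $\tau$ to time $\tau+1$, bisect the intervals in direction $j(\tau)$, where $j(0),j(1),\dots$ runs cyclically through $1,\dots,n$. There are $nN$ steps. Let $E^j_\tau$ be averaging over the current intervals in $x_j$, and let $D_\tau=E^{j(\tau)}_{\tau+1}-E^{j(\tau)}_\tau$. All functions below are real.

A \emph{$j$-process} is a sequence $X_\tau=E^j_\tau X_\tau$ with $|X_\tau|\le1$ that changes only at steps with $j(\tau)=j$. At those steps we are given a decomposition
\[
X_{\tau+1}-X_\tau=a_\tau+b_\tau,\qquad a_\tau=D_\tau a_\tau .
\]
Its \emph{cost} is $\sum_\tau(\|a_\tau\|_2^2+\|b_\tau\|_1)$. The cost of an arbitrary sequence $B_\tau$ with $|B_\tau|\le1$ is defined to be $\|B_0\|_1+\sum_\tau\|B_{\tau+1}-B_\tau\|_1$.

Let $S\subset\{1,\dots,n\}$ be nonempty. For $j\in S$, let $x_j'$ be uniformly distributed on the interval containing $x_j$ at time $\tau$. For $\omega\in\{0,1\}^S$, let $x^\omega$ be $x$ with $x_j$ replaced by $x_j'$ whenever $\omega_j=1$. Define
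\[
N^S_\tau(G)=\int\E_{x'_S}\prod_{\omega\in\{0,1\}^S}G(x^\omega)\,dx .
\]
If $|G|\le1$, then $0\le N_\tau^S(G)\le\|G\|_1$. If $j(\tau)\notin S$, then $N^S_{\tau+1}=N^S_\tau$. If $j(\tau)=j\in S$, orthogonality gives
\begin{equation}\label{eq:incr}
N^S_{\tau+1}(G)-N^S_\tau(G)=\int\E_{x'_{S\setminus\{j\}}}\Big|D_\tau\prod_{\omega\in\{0,1\}^{S\setminus\{j\}}}G(x^\omega)\Big|^2dx\ge0 .
\end{equation}
The Gowers--Cauchy--Schwarz and Young inequalities give the convexity estimate
\begin{equation}\label{eq:convex}
N^S_\tau(G)-N^S_\tau(G')\le2^{|S|}\int\E_{x'_S}(G-G')(x)\prod_{\omega\ne0}G(x^\omega)\,dx .
\end{equation}

\begin{lemma}\label{lem:tele}
Let $|B_\tau|\le1$, and let $X^j$ be a $j$-process for each $j\notin S$. Suppose all of these have cost at most $\kappa$. Put
\[
G^S_\tau=B_\tau\prod_{j\notin S}X^j_\tau,\qquad d^S_\tau=N^S_{\tau+1}(G^S_\tau)-N^S_\tau(G^S_\tau).
\]
Then $\sum_\tau d^S_\tau\lesssim\kappa$.
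\end{lemma}

\begin{proof}
We use downward induction on $|S|$. Telescoping gives
\[
\sum_\tau d^S_\tau\le\kappa+\sum_\tau\big(N^S_{\tau+1}(G^S_\tau)-N^S_{\tau+1}(G^S_{\tau+1})\big).
\]
Apply \eqref{eq:convex}. The increments of $B$ and the terms $b_\tau$ contribute $O(\kappa)$ in total. If $S$ is the full set, there is nothing else. At a step with $j(\tau)=j\notin S$, what remains is a constant multiple of
\begin{equation}\label{eq:cross}
\int\E_{x'_S}\Big(\prod_\omega G^{S\cup\{j\}}_\tau(x^\omega)\Big)\,a_\tau(x)\prod_{\omega\ne0}X^j_\tau(x^\omega)\,dx .
\end{equation}
The last product is constant on the current intervals in $x_j$, and $a_\tau=D_\tau a_\tau$. So we may apply $D_\tau$ to the first product. By \eqref{eq:incr}, the modulus of \eqref{eq:cross} is at most $\|a_\tau\|_2(d_\tau^{S\cup\{j\}})^{1/2}$. Cauchy--Schwarz in $\tau$ and the inductive hypothesis bound the sum by $O(\kappa)$.
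\end{proof}

\subsection{Proof of Proposition \ref{prop:dyadic}}
Normalize the measure so that $|\Omega|=1$, and fix a large $q$. Let $M^j_\tau=E^j_\tau F_j$. Linearizing the maximum, we have
\[
\int_\Omega\Pi^*\F=\sum_{j(\tau)=1}\int D_\tau\Big(B_\tau\prod_{j\ge2}M^j_\tau\Big)D_\tau F_1,
\]
where $B_\tau(x)=\pm\one_\Omega(x)\one_{\tau<\tau_0(x)}$, with sign and $\tau_0$ depending on $x$. Define
\[
\rho_\tau=\max\Big(L^{-1},\max_{\tau'\le\tau}E^1_{\tau'}\one_\Omega\Big),\qquad\mathcal S(Y)^2=\sum_{j(\tau)=1}\int\rho_\tau^{-1}|D_\tau(B_\tau Y_\tau)|^2 .
\]
Then $\mathcal S$ is a seminorm on sequences $Y$. Since $\rho_\tau\le L^{-1}+\mathcal M_1\one_\Omega$ and $\|F_1\|_{2q}^2\le L^{1/q}$, H\"older's inequality and Burkholder's square function inequality give
\[
\sum_{j(\tau)=1}\int\rho_\tau|D_\tau F_1|^2\lesssim L^{1/q}.
\]
By Cauchy--Schwarz it therefore suffices to show
\begin{equation}\label{eq:goal}
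\mathcal S\Big(\prod_{j\ge2}M^j\Big)\lesssim L^{1/(2q)}\log L .
\end{equation}

\smallskip
\noindent\emph{Step 1: an energy inequality.} Suppose $|Y_\tau|\le\nu$. Put $H_\tau=\rho_{\tau+1}^{-1}E^1_{\tau+1}(B_\tau Y_\tau)$, so that $|H_\tau|\le\nu$. We claim that
\begin{equation}\label{eq:energy}
\mathcal S(Y)^2\lesssim\nu^2\log L+\sum_\tau\Big|\int H_\tau B_\tau(Y_{\tau+1}-Y_\tau)\Big| .
\end{equation}
Let $G_\tau=B_\tau Y_\tau$ and $V_\tau=\int\rho_\tau^{-1}|E^1_\tau G_\tau|^2$, so that $0\le V_\tau\le\nu^2$. By orthogonality,
\[
\mathcal S(Y)^2=\sum_\tau\Big(\int\rho_\tau^{-1}|E^1_{\tau+1}G_\tau|^2-V_\tau\Big).
\]
Replacing $\rho_\tau$ by $\rho_{\tau+1}$ in the integral costs at most $\nu^2\int_\Omega(\rho_{\tau+1}/\rho_\tau-1)$. These costs sum to $O(\nu^2\log L)$, because $\rho_\tau\le\rho_{\tau+1}\le2\rho_\tau$ and $L^{-1}\le\rho_\tau\le1$. By convexity, replacing $G_\tau$ by $G_{\tau+1}$ then costs at most $2\int H_\tau(G_\tau-G_{\tau+1})$. The increments of $B$ contribute $O(\nu^2)$ to this in total. After both replacements the sum telescopes, and \eqref{eq:energy} follows.

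\smallskip
\noindent\emph{Step 2: stopped martingales.} For $0<\nu\le1$, define $M^{j,\nu}$ by $M^{j,\nu}_0=M^j_0$ and
\[
M^{j,\nu}_{\tau+1}=\begin{cases}M^{j,\nu}_\tau&\text{if }|M^j_{\tau+1}-M^{j,\nu}_\tau|\le\nu,\\M^j_{\tau+1}&\text{otherwise.}\end{cases}
\]
Then $|M^j-M^{j,\nu}|\le\nu$, and every jump of $M^{j,\nu}$ exceeds $\nu$ in modulus. So its pointwise total variation satisfies $\mathrm{Var}\,M^{j,\nu}\le W^2/\nu$, where $W$ is the square function of $M^j$ sampled at the jump times. These are stopping times, so Burkholder's inequality gives $\|W\|_2^2\lesssim L$ and $\|W\|_{2q}^2\lesssim L^{1/q}$. Hence
\begin{equation}\label{eq:var}
\int\mathrm{Var}\,M^{j,\nu}\lesssim L/\nu,\qquad\int_\Omega\mathrm{Var}\,M^{j,\nu}\lesssim L^{1/q}/\nu .
\end{equation}

Let $Y^\nu=\prod_{j\ge2}M^{j,\nu}$. The sequence $Y^{\nu/2}-Y^\nu$ is $O(\nu)$, and its variation has integral $O(L^{1/q}/\nu)$ over $\Omega$. By \eqref{eq:energy}, $\mathcal S(Y^{\nu/2}-Y^\nu)^2\lesssim L^{1/q}$. The same holds for $Y^1$. Fix a power of two $\nu$ with $L^{-4}/2<\nu\le L^{-4}$. Summing $O(\log L)$ differences shows that $\mathcal S(Y^\nu)$ obeys the bound in \eqref{eq:goal}.

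\smallskip
\noindent\emph{Step 3: the remainder.} The difference $\prod_{j\ge2}M^j-Y^\nu$ is the sum over $i\ge2$ of the sequences $Y=\nu\prod_{j\ge2}X^j$, where
\[
X^i=\frac{M^i-M^{i,\nu}}{\nu},\qquad X^j=M^j\quad(j<i),\qquad X^j=M^{j,\nu}\quad(j>i).
\]
Regard $X^j$ as a $j$-process whose terms $a_\tau$ come from $M^j$ and whose terms $b_\tau$ come from $M^{j,\nu}$. By \eqref{eq:var}, $X^i$ has cost $O(L/\nu^2)$ and the others have cost $O(L/\nu)$. Moreover, $\sum_\tau\|a_\tau\|_2^2$ is at most $L/\nu^2$ for $X^i$ and at most $L$ for the others.

Apply \eqref{eq:energy} to $Y$. By the second bound in \eqref{eq:var}, the terms $b_\tau$ contribute $O(\nu^2\cdot L^{1/q}\nu^{-2})=O(L^{1/q})$.

For the terms $a_\tau$, use the notation of Lemma \ref{lem:tele} with $(L\rho_\tau)^{-1/2}B_\tau$ in place of $B_\tau$. This sequence is bounded by $\one_\Omega$, has fixed sign and decreases in modulus, so its cost is at most $2$. At a step with $j(\tau)=j\ge2$, we have $\rho_{\tau+1}=\rho_\tau$, and this function is constant on the current intervals in $x_1$. The contribution of $a_\tau$ to the integral in \eqref{eq:energy} is therefore exactly $\nu^2L$ times \eqref{eq:cross} with $S=\{1\}$. Its modulus is at most $\nu^2L\|a_\tau\|_2(d_\tau^{\{1,j\}})^{1/2}$.

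Now sum in $\tau$ and apply Lemma \ref{lem:tele} with $S=\{1,j\}$, which does not involve $X^j$. For $j=i$ the sum is at most a constant times
\[
\nu^2L\,(L/\nu^2)^{1/2}(L/\nu)^{1/2}=L^2\nu^{1/2}\le1,
\]
and for $j\ne i$ it is at most a constant times
\[
\nu^2L\,L^{1/2}(L/\nu^2)^{1/2}=L^2\nu\le1 .
\]
Thus $\mathcal S(Y)^2\lesssim L^{1/q}$. This proves \eqref{eq:goal} and the proposition.

\section{Some comments on the measure}\label{sec:comments}

\begin{proof}[Proof of Corollary \ref{cor:exc}]
Choose Schwartz functions $F_j^{(r)}$ with $\|F_j-F_j^{(r)}\|_{p_j}\le2^{-r}$, and set
\[
R_{r,\alpha}=\sum_{j=1}^nH^*_\alpha(F_1^{(r)},\dots,F^{(r)}_{j-1},F_j-F^{(r)}_j,F_{j+1},\dots,F_n).
\]
Let $\mathcal E$ consist of $0$ and all $\alpha$ with $\|H^*_\alpha\F\|_p+\sum_r\|R_{r,\alpha}\|_p=\infty$. These norms are lower semicontinuous in $\alpha$, so $\mathcal E$ is Borel. It is invariant under positive dilations. By Theorem \ref{thm:main}, it is null for every compactly supported measure satisfying \eqref{eq:diffuse}.

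For $\alpha\ne0$, the truncations of $H_\alpha\F^{(r)}$ converge everywhere. So for $\alpha\notin\mathcal E$, the limiting oscillation of the truncations of $H_\alpha\F$ is at most $2\inf_rR_{r,\alpha}$, which vanishes almost everywhere. Convergence in $L^p$ follows by dominated convergence.

If $\mathcal E$ had dimension greater than $n-1$, Frostman's lemma would give a compactly supported probability measure on it with $\sigma(B(\alpha,\varepsilon))\lesssim\varepsilon^s$ for some $s>n-1$. Covering a slab by $O(\varepsilon^{1-n})$ balls shows that this measure satisfies \eqref{eq:diffuse}, a contradiction.

For the curve $\Gamma$, analyticity and compactness give a $d\ge1$ such that $\max_{0\le r\le d}|\theta\cdot\Gamma^{(r)}(u)|\ge c$ for all unit vectors $\theta$ and all $u\in[0,1]$. Hence $\{u:|\theta\cdot\Gamma(u)|\le\varepsilon\}$ is covered by $O(1)$ intervals of length $O(\varepsilon^{1/d})$. So $\Gamma$ maps every Frostman measure of positive dimension to a measure satisfying \eqref{eq:diffuse}. It follows that $\Gamma^{-1}(\mathcal E)$ carries no such measure.
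\end{proof}

\noindent\emph{Product measures.} Let $\sigma_1,\dots,\sigma_{n-1}$ be probability measures on $[0,1]$ with $\sigma_j(I)\lesssim|I|^\gamma$ for all intervals $I$. Their product, placed on $\{\alpha_n=1\}$, is diffuse. Indeed, either $|\theta_j|\ge1/(4n)$ for some $j<n$, or $|\alpha\cdot\theta|\ge1/2$ on the support. With Lebesgue measure, \eqref{eq:main} implies bounds for the form of \cite{DR} in every dimension and throughout the open Banach range. The counterexample in \cite[\S4]{DR} shows in turn that no $p_j$ in Theorem \ref{thm:main} can be infinite.

\smallskip
\noindent\emph{Necessity of \eqref{eq:diffuse} for smoothing.} Let $m=n$ and $w=w(t)\ge0$ with $w(0)>0$. Take $f_j(x)=e(R\theta_jx_j)\chi(x)$, where $\chi\ge0$ is a Schwartz function with $\chi(0)>0$ and compactly supported Fourier transform. For large $R$, some $\widehat{f_i}$ is supported where $|\xi_i|\gtrsim R$. On the other hand, $\|A_\alpha(f_1,\dots,f_n)\|_1\gtrsim1$ whenever $|\alpha\cdot\theta|\le c/R$. So a power decay as in Theorem \ref{thm:smooth} forces \eqref{eq:diffuse} for some $K$ and $\gamma$. Measures carried by a hyperplane, and point masses in particular, are thus beyond this method.

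\smallskip
\noindent\emph{Rough kernels.} Surface measure on the sphere is diffuse. By the method of rotations, \eqref{eq:tail} and Orlicz duality, the operator
\[
\F\mapsto p.v.\int_{\R^n}\prod_{j=1}^nF_j(x+u_je_j)\,\frac{\Theta(u/|u|)}{|u|^n}\,du
\]
and its maximal truncation are bounded in the range of Theorem \ref{thm:main} for every odd $\Theta\in L(\log L)^{2n}(S^{n-1})$. Compare \cite{LS} for $n=2$.

\smallskip
\noindent\emph{Functions on the line.} Apply Theorem \ref{thm:main} to $F_j(x)=f_j(x_1+\dots+x_n)\prod_{i\ge2}\one_{|x_i|\le R}$ with the truncation parameter $b$ bounded, and let $R\to\infty$ (compare \cite[Appendix B]{KTZ}). This gives \eqref{eq:main}, and with it \eqref{eq:tail} and Corollary \ref{cor:exc}, for the $n$-linear Hilbert transforms $p.v.\int\prod_jf_j(x+\alpha_jt)\,dt/t$.

\end{document}
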